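# The entropy of one-bit quantized vectors at low SNR: all orders, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezghani, Nossek and Swindlehurst expanded the entropy of $\operatorname{sign}(\varepsilon X+Z)$ to second order in the SNR $\varepsilon^2$, in fixed dimension. We expand it to every order under optimal moment exponents. Our main result is that, under a Poincaré condition, the remainder per coordinate is bounded independently of the dimension at every order. The condition covers independent symbols from any bounded constellation sent through any channel matrix of bounded norm. For Gaussian signals we remove the norm condition and obtain a log-determinant formula whose error is cubic in the per-coordinate SNR. This shows that the Bussgang lower bound is tight to that accuracy for every channel, and it determines a noncoherent capacity uniformly in the fading correlation.

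## 1. Setting and previous results

Let $Z\sim N(0,I_n)$ be independent of the signal $S\in\mathbb R^n$. Write
$$R=\operatorname{sign}(S+Z),\qquad \Delta(S)=n\ln2-H(R),\qquad \kappa=2/\pi .$$
The complex model of [1] is the case $n=2N$, $S=\varepsilon X$, $X=\sqrt2(\operatorname{Re}x,\operatorname{Im}x)$. We use $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for operator norms and $\|\cdot\|_p$ for $L^p$ norms. Put
$$\tau(s)=2\Phi(s)-1=\sqrt\kappa\sum_{l\ge0}\frac{(-1)^ls^{2l+1}}{2^l\,l!\,(2l+1)},\qquad 
\psi(t)=\sum_{l\ge1}\frac{t^{2l}}{2l(2l-1)}=\sup_y\,(ty-\ln\cosh y).$$
Given $S$, the $R_i$ are independent with means $\tau(S_i)$. A sign with mean $t$ has entropy $\ln2-\psi(t)$. Hence
$$\Delta(S)=\sum_iE\psi\big(E[R_i\mid R_{<i}]\big),\qquad I(S;R)=\sum_iE\psi(\tau(S_i))-\Delta(S).\tag{1}$$

Let $m_i=EX_i$, and let $\sigma_{ij}$ and $\sigma_{ijk}$ be the second and third central moments of $X$. The main theorem of Mezghani, Nossek and Swindlehurst [1], which builds on [2], assumes that $x$ is proper and has a finite moment of some order greater than 4. It states that $\Delta(\varepsilon X)=c_1\varepsilon^2+c_2\varepsilon^4+o(\varepsilon^4)$, where
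$$c_1=\frac\kappa2\sum_im_i^2,\qquad 
c_2=\frac{\kappa^2}2\sum_{i<j}\sigma_{ij}^2+\sum_i\Big(\frac{\kappa^2}{12}m_i^4-\frac\kappa6m_iEX_i^3\Big).\tag{2}$$
(The arXiv statement has $|m_iEX_i^3|$; Section 3 confirms that the signed term is correct.) The remainder is not uniform in $n$, so the theorem does not control large arrays or long blocks at a fixed small SNR.

The other closest results I know are these.

- For Gaussian inputs there is the Bussgang lower bound on $I(S;R)$ [3]. Mo and Heath [4] bound the capacity from above using the largest singular value of the channel.
- Exact large-system limits are known for particular random ensembles: i.i.d. matrices with i.i.d. inputs [5], and i.i.d. Rayleigh fading with the number of receive antennas tending to infinity [6].
- Channel universality [7] identifies the factor $2/\pi$ in high dimension. Its error per coordinate is cubic in the amplitude, which is too coarse to detect $c_2$.
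- Higher-order expansions are known for the unquantized scalar channel [8].

## 2. New results

For nonempty $B\subseteq[n]$, let $b_B(\varepsilon)=E\prod_{i\in B}\tau(\varepsilon X_i)$. Then $2^n\Pr(R=r)=1+\sum_Bb_B\prod_{i\in B}r_i$. Expanding $(1+x)\ln(1+x)$ gives, for small $\varepsilon$,
$$\Delta(\varepsilon X)=\mathcal F(b):=\sum_{q\ge2}\frac{(-1)^q}{q(q-1)}\sum_{B_1\triangle\cdots\triangle B_q=\emptyset}b_{B_1}\cdots b_{B_q}.\tag{3}$$
Define $c_k$ as the coefficient of $\varepsilon^{2k}$ after the formal Taylor series of the $b_B$ are inserted in (3). It is a polynomial in the moments of $X$ of order at most $2k-1$, or at most $2k-2$ if $EX=0$.

**Theorem 1 (all orders, optimal moments).** Let $K\ge2$. Suppose that $E|X|^{2K-1}<\infty$, or that $EX=0$ and $E|X|^{2K-2}<\infty$. Then
$$\Delta(\varepsilon X)=\sum_{k=1}^Kc_k\varepsilon^{2k}+o(\varepsilon^{2K}).$$
Neither moment exponent can be lowered. The coefficients $c_1,c_2$ are given by (2), and
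$$\begin{aligned}
c_3={}&\sum_i\Big(\frac\kappa{72}(EX_i^3)^2+\frac\kappa{40}m_iEX_i^5-\frac{\kappa^2}{18}m_i^3EX_i^3+\frac{\kappa^3}{30}m_i^6\Big)\\
&+\sum_{i\ne j}\Big(\frac{\kappa^3}2m_i^2\sigma_{ij}^2-\frac{\kappa^2}6\sigma_{ij}\operatorname{Cov}(X_i^3,X_j)\Big)
+\kappa^3\sum_{i<j<k}\Big(\frac12\sigma_{ijk}^2-\sigma_{ij}\sigma_{jk}\sigma_{ik}\Big).
\end{aligned}$$

In particular, the expansion of [1] needs no properness and only three moments, or two if $X$ is centred.

Say that $X$ satisfies $(\mathrm P_L)$ if $\max_i|EX_i|\le L$ and
$$\operatorname{Var}f(X+Z)\le L\,E|\nabla f(X+Z)|^2\quad\text{for all locally Lipschitz }f.$$
The inequality is imposed on $X+Z$, so $X$ may be discrete.

**Theorem 2 (main theorem).** For every $K\ge1$ and $L$ there is a constant $C(K,L)$ such that, for all $n$, all $X\in\mathbb R^n$ satisfying $(\mathrm P_L)$, and all $\varepsilon>0$,
$$\Big|\Delta(\varepsilon X)-\sum_{k=1}^Kc_k\varepsilon^{2k}\Big|\le C(K,L)\,n\,\varepsilon^{2K+2},\qquad |c_K|\le C(K,L)\,n .$$
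Condition $(\mathrm P_L)$ holds with $L=e^{b^2}$ for $X=m+\mathsf Hx$, whenever $|m_i|\le1$, $\mathsf H$ is a matrix of any size with $\|\mathsf H\|\le1$, and $x$ consists of independent centred blocks whose supports have diameter at most $b$.

This covers PSK and QAM over every fixed channel matrix. To my knowledge, even the case $K=2$ is new. By the recently announced proofs of the KLS conjecture [9, 10], an absolute $L$ also works for all centred log-concave $X$ with covariance at most $I$; nothing below uses this.

Mutual information has the same uniform expansion. Write $\psi(\tau(s))=\sum_k\lambda_ks^{2k}$ near $0$, so that
$$\lambda_1=\frac\kappa2,\qquad\lambda_2=\frac{\kappa^2}{12}-\frac\kappa6,\qquad\lambda_3=\frac{7\kappa}{180}-\frac{\kappa^2}{18}+\frac{\kappa^3}{30}.$$
Since $\psi\circ\tau$ is bounded, its Taylor remainder is at most $C_Ks^{2K+2}$ on all of $\mathbb R$. Under $(\mathrm P_L)$ the moments of each $X_i$ are uniformly bounded, by (4) below. So (1) gives
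$$I(X;R)=\sum_{k=1}^K\Big(\lambda_k\sum_iEX_i^{2k}-c_k\Big)\varepsilon^{2k}+O_{K,L}(n\varepsilon^{2K+2}).$$

Bounds on the coordinates and the covariance cannot replace $(\mathrm P_L)$. Let $X$ be uniform on the $2n$ signed rows of a Hadamard matrix. Then $|X_i|=1$, $\operatorname{Cov}X=I$ and $c_1=c_2=c_3=0$. Yet (1) gives $\Delta(\varepsilon X)\ge n\psi(\tau(\varepsilon))-\ln(2n)$, which has order $n\varepsilon^2$ for large $n$.

For Gaussian signals we can also allow unbounded array gain.

**Theorem 3 (arbitrary Gaussian covariance).** Let $S\sim N(0,\Sigma)$, and let $\Omega$ be the correlation matrix of $S+Z$. Put
$$p_i=\frac{\Sigma_{ii}}{1+\Sigma_{ii}},\qquad\delta=\sum_ip_i^3,\qquad A=(1-\kappa)I+\kappa\Omega,\qquad\Lambda=-\tfrac12\ln\det A .$$
The following hold with an absolute constant $C$.

(a) $|\Delta(S)-\Lambda|\le C\delta$. The exponent 3 in $\delta$ cannot be increased.

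(b) $|\Delta(S)-\Lambda|\le Cn\|\Sigma\|^4$.

(c) Let $I_{\rm B}$ be the Bussgang bound, that is, the mutual information of a Gaussian pair with the covariance of $(S,R)$. Let $G=\operatorname{diag}\big(\kappa/(1+(1-\kappa)\Sigma_{ii})\big)$ and $J=\frac12\ln\det(I+G\Sigma)$. Then
$$J-C\delta\le I_{\rm B}\le I(S;R)\le J+C\delta .$$

**Corollary 4 (noncoherent capacity).** Let $y_t=h_tx_t+\eta_t$ for $1\le t\le N$. Here $\eta\sim\mathcal{CN}(0,I)$, and the fading $h\sim\mathcal{CN}(0,F)$, with $F_{tt}=1$, is unknown at both ends. The receiver sees the signs $R$ of the real and imaginary parts of $y$. Let $\mathcal C_N$ be the supremum of $I(x;R)$ over all inputs with $|x_t|^2\le\rho$, and let $p=\rho/(1+\rho)$. Then, with an absolute constant $C$,
$$\Big|\mathcal C_N+\ln\det\big(I+\kappa p(F-I)\big)\Big|\le CN\min\{p^3,\ \rho^4\|F\|^4\}.$$

For stationary fading with spectral density $f$ on $[0,1]$, Szegő's theorem therefore puts every limit point of $\mathcal C_N/N$ within $Cp^3$ of
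$$-\int_0^1\ln\big(1+\kappa p(f(\omega)-1)\big)\,d\omega ,$$
uniformly in $f$. For $f\in L^2$, the leading term is $\frac12\kappa^2\rho^2\int(f-1)^2$. This is the single-antenna, flat-fading, peak-limited case of [1, Proposition 1], where the limit $N\to\infty$ is taken after the expansion.

The proof of Theorem 2 borrows three ideas: polynomial approximation of conditional means [11, 12], iteration of functional inequalities along higher derivatives [13], and the classical Appell polynomials of a measure, which also appear in [10]. We use the following standard facts [14]. The standard Gaussian has Poincaré constant 1. Poincaré inequalities tensorize and imply exponential tails. A polynomial of degree $m$ in Gaussian variables satisfies $\|\cdot\|_q\le(q-1)^{m/2}\|\cdot\|_2$ for $q\ge2$ (hypercontractivity).

## 3. Proof of Theorem 1

**Expansion.** Let $d$ be the assumed moment exponent, so $2K-d\in\{1,2\}$. All derivatives of $\tau$ are bounded, so $b(\varepsilon)$ is $C^d$. Thus $b=\tilde b+o(\varepsilon^d)$, where $\tilde b$ is its Taylor polynomial of degree $d$.

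Both $b$ and $\tilde b$ are $O(\varepsilon^{2K-d})$, because $b(0)=0$, and $b'(0)=0$ in the centred case. The function $\mathcal F$ is analytic near $0$ and $\nabla\mathcal F(b)=O(|b|)$. Hence $\mathcal F(b)=\mathcal F(\tilde b)+o(\varepsilon^{2K})$.

Finally, $\tilde b_B(-\varepsilon)=(-1)^{|B|}\tilde b_B(\varepsilon)$, and $\sum_l|B_l|$ is even in every term of (3). So only even powers occur.

**Coefficients.** These are polynomial identities in moments, so we may take $X$ bounded. Put $T_i=\tau(\varepsilon X_i)$, $t_i=ET_i$ and $s_B=E\prod_{i\in B}(T_i-t_i)=O(\varepsilon^{|B|})$. With respect to the product of its marginals, $R$ has density
$$1+v,\qquad v=\sum_{|B|\ge2}s_B\prod_{i\in B}\frac{r_i}{1+r_it_i}.$$
Under that product law, the factors $r_i/(1+r_it_i)$ are independent and centred, with variance $(1-t_i^2)^{-1}$ and third moment $O(\varepsilon)$. Using $(1+v)\ln(1+v)=v+v^2/2-v^3/6+O(\varepsilon^8)$, we get
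$$\Delta=\sum_i\psi(t_i)+\frac12\sum_{i<j}s_{ij}^2(1+t_i^2+t_j^2)+\sum_{i<j<k}\Big(\frac12s_{ijk}^2-s_{ij}s_{jk}s_{ik}\Big)+O(\varepsilon^7).$$
The formulas for $c_1,c_2,c_3$ follow on inserting
$$\begin{aligned}
t_i&=\sqrt\kappa\big(\varepsilon m_i-\tfrac{\varepsilon^3}6EX_i^3+\tfrac{\varepsilon^5}{40}EX_i^5\big)+O(\varepsilon^7),\\
s_{ij}&=\kappa\varepsilon^2\sigma_{ij}-\tfrac{\kappa\varepsilon^4}6\big(\operatorname{Cov}(X_i^3,X_j)+\operatorname{Cov}(X_i,X_j^3)\big)+O(\varepsilon^6),\\
s_{ijk}&=\kappa^{3/2}\varepsilon^3\sigma_{ijk}+O(\varepsilon^5).
\end{aligned}$$

**Optimality.** Let $W$ have density $d\,w^{-d-1}$ on $[1,\infty)$. All its moments of order less than $d$ are finite. For a bounded smooth $f$ with Taylor coefficients $f_j$,
$$Ef(\varepsilon W)-\sum_{j<d}f_j\varepsilon^jEW^j=d\,\varepsilon^d\int_\varepsilon^\infty\frac{f(s)-\sum_{j<d}f_js^j}{s^{d+1}}\,ds=d\,f_d\,\varepsilon^d\ln\frac1\varepsilon+O(\varepsilon^d).$$
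For $d=2K-1$, take $X=W$ and $f=\tau$. For $d=2K-2$, take $X=\pm(W,W)$ with an independent fair sign, and $f=\tau^2$.

In both cases $\Delta(\varepsilon X)=\psi(Ef(\varepsilon W))$. Also $f_d\ne0$; for $\tau^2$, all products contributing to $f_d$ have the same sign. Thus $\Delta(\varepsilon X)$ is a polynomial plus $(c+o(1))\varepsilon^{2K}\ln^j(1/\varepsilon)$, with $c\ne0$ and $j\in\{1,2\}$. No expansion of the stated form exists. ∎

## 4. Proof of Theorem 2

We approximate each conditional mean in (1) by a polynomial of degree $d$ in the earlier signs. We show that the moments of this polynomial are uniformly smooth in the signal amplitude, and that the approximation error has order $d+1$.

Fix $d=2K+1$. In this section, $C$ may depend on $d$, $L$ and the integers $p,q,r$ that appear. It never depends on $n$, on a coordinate index, or otherwise on $X$.

### Step 1. Reductions

Let $V=X+Z_0$, where $Z_0$ is an independent standard Gaussian vector. For $\varepsilon<1$, the vector $\varepsilon X+Z$ has the law of $\varepsilon V+\sqrt{1-\varepsilon^2}\,Z$. Signs are scale invariant, so
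$$\Delta(\varepsilon X)=\Delta(uV),\qquad u=\varepsilon/\sqrt{1-\varepsilon^2}.$$
We work with $0\le u\le1$.

For $p\ge2$ and $f=f(V)$ smooth with derivatives of polynomial growth,
$$\|f-Ef\|_p^2\le C\sum_j\|\partial f/\partial V_j\|_p^2.\tag{4}$$
Indeed, for centred $f$, the Poincaré inequality for $|f|^{p/2}$ and Hölder's inequality give
$$\|f\|_p^2\le\|f\|_{p/2}^2+\tfrac14Lp^2\big\||\nabla f|\big\|_p^2 .$$
Iterate until the exponent is at most 2, apply the Poincaré inequality once more, and use the triangle inequality in $L^{p/2}$. In particular, $\|V_j\|_p\le C$.

Fix a smooth compactly supported $\theta$ with $|\theta|\le\frac12$ and $\theta=\tau$ on $[-\frac12,\frac12]$. For the rest of this section, let
$$T_j=\theta(uV_j),$$
and let the signs $R_j$ be conditionally independent given $V$, with means $T_j$. Then $\|T_j\|_p\le Cu$, and each $u$-derivative of $T_j$ has $L^p$ norm at most $C$.

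These signs can be coupled with the original ones so that coordinate $j$ differs with probability at most $\Pr(|uV_j|>\frac12)\le Cu^{2d+2}$. The two entropies differ by at most the entropy of the disagreement pattern. A Bernoulli($t$) variable has entropy at most $2\sqrt t$. The chain rule therefore gives
$$\Big|\Delta(uV)-\sum_iE\psi(\mu_i)\Big|\le Cnu^{d+1},\qquad\mu_i=E[R_i\mid R_{<i}]=E[T_i\mid R_{<i}].\tag{5}$$

### Step 2. An adapted polynomial basis

Fix $i$ and write $\mu=\mu_i$. All index sets below are subsets of $\{1,\dots,i-1\}$. Identify a function $g$ of $R_{<i}$ with its multilinear extension.

Let $\partial_D=\prod_{j\in D}\partial_j$ and $\xi_D=\prod_{j\in D}(R_j-T_j)$. Taylor's formula reads
$$g(R)=\sum_D\partial_Dg(T)\,\xi_D .\tag{6}$$
Hence $E[g(R)\mid V]=g(T)$, and for multilinear $f,g$,
$$E[f(R)g(R)]=\sum_DE\big[w_D\,\partial_Df(T)\,\partial_Dg(T)\big],\qquad w_D=\prod_{j\in D}(1-T_j^2)\ge(3/4)^{|D|}.\tag{7}$$

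Let $\mathcal A$ be the Euclidean space of arrays $a=(a_B)_{|B|\le d}$. For $a\in\mathcal A$, let $P_a$ be the multilinear polynomial of degree at most $d$ such that
$$E\,\partial_BP_a(T)=a_B\qquad(|B|\le d).$$
This system is triangular with unit diagonal. So $a\mapsto P_a$ is a linear bijection onto the multilinear polynomials of degree at most $d$, and the coefficients of $P_a$ are smooth in $u$.

Define $(\partial_Da)_B=a_{B\cup D}$ if $B\cap D=\emptyset$ and $|B\cup D|\le d$, and $(\partial_Da)_B=0$ otherwise. By uniqueness and counting,
$$\partial_DP_a=P_{\partial_Da},\qquad\sum_D|\partial_Da|^2\le2^d|a|^2.\tag{8}$$

Below, $d/du$ acts both on $T$ and on the coefficients of $P_a$, with $a$ held fixed. All resulting functions grow at most polynomially in $V$, so differentiation commutes with expectation.

**Lemma 5.** For $r\ge0$ and $p\ge2$,
$$\Big\|\frac{d^r}{du^r}P_a(T)\Big\|_p\le C|a|,\qquad\|P_a(T)-a_\emptyset\|_2\le Cu|a| .$$

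*Proof.* We prove the first bound for all $r,p$ together, by induction on the largest size of a set in the support of $a$. If that size is $0$, then $P_a$ is the constant $a_\emptyset$.

Otherwise, let $f=\frac{d^r}{du^r}P_a(T)$. Since $EP_a(T)=a_\emptyset$ for every $u$, we have $|Ef|\le|a|$. For $j<i$,
$$\frac{\partial f}{\partial V_j}=\frac{d^r}{du^r}\Big[u\,\theta'(uV_j)\,P_{\partial_ja}(T)\Big],$$
and the other partial derivatives vanish. Every $u$-derivative of $u\theta'(uV_j)$ is bounded in every $L^p$. Leibniz's rule, Hölder's inequality and the induction hypothesis give $\|\partial f/\partial V_j\|_p\le C|\partial_ja|$. Now apply (4) and (8).

For $r=0$, the gradient has an extra factor $u$. This gives the second bound. ∎

**Lemma 6.** For $q\ge2$, $r\ge0$ and $a^1,\dots,a^q\in\mathcal A$,
$$\Big|\frac{d^r}{du^r}E\prod_{l=1}^qP_{a^l}(R)\Big|\le C\prod_{l=1}^q|a^l| .$$

*Proof.* By (6) and (8), the expectation equals
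$$\sum_{D_1,\dots,D_q}E\Big[E[\xi_{D_1}\cdots\xi_{D_q}\mid V]\prod_lP_{\partial_{D_l}a^l}(T)\Big],\qquad|D_l|\le d .$$
The conditional expectation vanishes if some index lies in exactly one $D_l$. Write $\sum^*$ for the sum over the remaining tuples. For these, the conditional expectation is a polynomial in at most $qd$ of the $T_j$, with bounded degree and coefficients. By Lemma 5, Leibniz's rule and Hölder's inequality, the $r$-th derivative is at most
$$C\sum\nolimits^*\prod_l|\partial_{D_l}a^l|$$
in absolute value.

Let $\zeta_j=g_j^2-1$, with the $g_j$ independent standard Gaussians. Then $E\zeta_j=0$. Also $E\zeta_j^k\ge1$ for $k\ge2$, because the cumulants of order $k\ge2$ are $2^{k-1}(k-1)!$. Hence
$$\sum\nolimits^*\prod_l|\partial_{D_l}a^l|\le E\prod_lY_l,\qquad Y_l=\sum_D|\partial_Da^l|\prod_{j\in D}\zeta_j .$$
Each $Y_l$ is a Gaussian polynomial of degree at most $2d$. By orthogonality and (8), $\|Y_l\|_2\le2^d|a^l|$. Hölder's inequality and hypercontractivity finish the proof. ∎

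### Step 3. The polynomial predictor is uniformly smooth

Let $\hat\mu$ be the $L^2$ projection of $\mu$ onto the polynomials of degree at most $d$ in $R_{<i}$. Define an operator $\Gamma(u)$ on $\mathcal A$ and a vector $\beta(u)\in\mathcal A$ by
$$\langle a,\Gamma a'\rangle=E[P_a(R)P_{a'}(R)],\qquad\langle a,\beta\rangle=E[\mu P_a(R)]=E[T_iP_a(T)].$$
By Lemmas 6 and 5, each derivative of $\Gamma$ and $\beta$ has norm at most $C$.

At $u=0$ we have $T=0$, the signs are uniform, and $a$ is the array of Fourier coefficients of $P_a$. Thus $\Gamma(0)=I$. It follows that $\Gamma(u)\succeq I/2$ on an interval $[0,u_0]$, where $u_0>0$ depends only on $d$ and $L$.

On this interval, $\hat\mu=P_{\alpha}(R)$ with $\alpha=\Gamma^{-1}\beta$, and each derivative of $\alpha$ has norm at most $C$. Lemma 6 and Leibniz's rule for multilinear forms give
$$\Big|\frac{d^r}{du^r}E\hat\mu^{\,q}\Big|\le C\qquad(0\le u\le u_0,\ q\ge2,\ r\ge0).\tag{9}$$

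### Step 4. The polynomial predictor is accurate

**Lemma 7.** $\|\mu-\hat\mu\|_2\le Cu^{d+1}$.

*Proof.* Fix $u$ and write $g(R)=\mu-\hat\mu$. Put
$$N_k^2=\sum_{|D|\le k}E\big(\partial_Dg(T)\big)^2 .$$
We claim that $N_k\le CuN_{k+1}$ for $0\le k\le d$.

Let $a_D=E\,\partial_Dg(T)$ for $|D|\le k$, and $a_D=0$ otherwise. Apply the Poincaré inequality to each $\partial_Dg(T)$ and sum over $|D|\le k$. This gives
$$N_k^2\le|a|^2+Cu^2N_{k+1}^2.\tag{10}$$
Since $g(R)$ is orthogonal to $P_a(R)$, identity (7) gives
$$0=|a|^2+\sum_{|D|\le k}E\Big[\partial_Dg(T)\big(w_DP_{\partial_Da}(T)-a_D\big)\Big].$$
We have $(\partial_Da)_\emptyset=a_D$, $0\le w_D\le1$ and $\|1-w_D\|_2\le Cu^2$. So Lemma 5 yields
$$\|w_DP_{\partial_Da}(T)-a_D\|_2\le Cu|\partial_Da| .$$
Cauchy–Schwarz and (8) now give $|a|^2\le CuN_k|a|$. Hence $|a|\le CuN_k\le CuN_{k+1}$, and (10) proves the claim.

Iterating the claim and using the lower bound on $w_D$ in (7), we obtain
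$$N_0\le Cu^{d+1}N_{d+1}\le Cu^{d+1}\|g(R)\|_2 .$$
On the other hand,
$$\|g(R)\|_2^2=E[\mu\,g(R)]=E[T_i\,g(T)]\le N_0 .$$
These two inequalities prove the lemma. ∎

### Step 5. Conclusion

Let $u\le u_0$. Since $|\mu|\le1$, Lemma 7, Cauchy–Schwarz and (9) with $r=0$ give $|E\mu^{2l}-E\hat\mu^{2l}|\le Cu^{d+1}$ for $l\le d$. The terms of $E\psi(\mu)$ with $l>d$ sum to at most $E\mu^{2d+2}\le ET_i^{2d+2}\le Cu^{2d+2}$. By (5),
$$|\Delta(uV)-\Psi(u)|\le Cnu^{d+1},\qquad\Psi(u)=\sum_{i=1}^n\sum_{l=1}^d\frac{E\hat\mu_i^{2l}}{2l(2l-1)}.$$
By (9), each derivative of $\Psi$ is bounded by $Cn$.

Substitute $u=\varepsilon/\sqrt{1-\varepsilon^2}$ and apply Taylor's theorem. We obtain a polynomial in $\varepsilon$ of degree at most $2K+1$, with coefficients bounded by $Cn$, that approximates $\Delta(\varepsilon X)$ within $Cn\varepsilon^{2K+2}$ for $\varepsilon\le\varepsilon_0(K,L)$.

Since $X$ has all moments, Theorem 1 applies to every order. Asymptotic expansions are unique, so this polynomial is $\sum_{k\le K}c_k\varepsilon^{2k}$. In particular, $|c_k|\le Cn$. For $\varepsilon>\varepsilon_0$, the estimate follows from $0\le\Delta\le n\ln2$ after enlarging $C$.

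### Step 6. Linear channels satisfy $(\mathrm P_L)$

The one-block estimate is known [15]; we include a short proof. Let $x$ be a single block, $x'$ an independent copy, and $z$ a standard Gaussian. Let $\bar f(x)$ and $v(x)$ be the conditional mean and variance of $f(x+z)$ given $x$. Cauchy–Schwarz against the Gaussian likelihood ratio gives
$$(\bar f(x')-\bar f(x))^2\le(e^{|x-x'|^2}-1)\,v(x).$$
Therefore
$$\operatorname{Var}f(x+z)=Ev(x)+\tfrac12E(\bar f(x')-\bar f(x))^2\le e^{b^2}Ev(x)\le e^{b^2}E|\nabla f(x+z)|^2 .$$
By tensorization, the same holds for the whole vector $x$.

Finally, $\mathsf Hx+Z$ has the law of $\mathsf H(x+z)+(I-\mathsf H\mathsf H^{\mathsf T})^{1/2}z'$, with $z'$ an independent standard Gaussian. This is a 1-Lipschitz image of $(x+z,z')$, so it has Poincaré constant at most $e^{b^2}$. Translation by $m$ preserves that constant. ∎

## 5. Proof of Theorem 3

All constants in this section are absolute. Order the coordinates so that $p_1\le\dots\le p_n$. Put
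$$T_i=\tau(S_i),\qquad U_i=\frac{\sqrt\kappa\,S_i}{\sqrt{1+\Sigma_{ii}}},\qquad\Xi=\operatorname{Cov}U,\qquad\Theta=\operatorname{diag}(1-\kappa p_i).$$
Then $A=\Xi+\Theta$ and $A\succeq\Theta\succeq(1-\kappa)I$.

Write $R=U+\nu+\xi$, where $\nu=T-U$ and $\xi=R-T$. Gaussian regression gives $E[T_iU_j]=E[R_iU_j]=\Xi_{ij}$, so the three summands are uncorrelated. The arcsine law gives $ET_i^2=\kappa\arcsin p_i$. With $\Pi=\operatorname{Cov}\nu$, we therefore have
$$\operatorname{tr}\Pi=\kappa\sum_i(\arcsin p_i-p_i)\le C\delta,\qquad0\prec\operatorname{Cov}\xi\preceq\Theta.\tag{11}$$

Since $J=\frac12\ln\det A-\frac12\ln\det\Theta$, identity (1) gives
$$I(S;R)-J=\Lambda-\Delta(S)+\sum_i\gamma(p_i),\qquad\gamma(p_i)=E\psi(T_i)+\tfrac12\ln(1-\kappa p_i).\tag{12}$$
The function $\gamma$ is bounded on $[0,1)$. For a coordinate of variance $\rho=p/(1-p)$, we have $E\psi(T_i)=\lambda_1\rho+3\lambda_2\rho^2+15\lambda_3\rho^3+O(\rho^4)$. The terms of order $p$ and $p^2$ in $\gamma$ cancel, leaving
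$$\gamma(p)=\frac{\kappa(2\kappa-1)^2}{12}\,p^3+O(p^4).\tag{13}$$
In particular, $|\sum_i\gamma(p_i)|\le C\delta$.

### Upper bound on $\Delta$

We have $I(S;R)\ge I_{\rm B}$ [3]. This follows by applying the Gaussian maximum-entropy bound, on the support of $S$, to the error of the best linear estimate of $S$ from $R$.

Let $Q=\operatorname{Cov}(\nu+\xi)\preceq\Theta+\Pi$. Then $I_{\rm B}=\frac12\ln\det(I+\Xi^{1/2}Q^{-1}\Xi^{1/2})$, which decreases in $Q$. Hence
$$I_{\rm B}\ge\tfrac12\ln\det(A+\Pi)-\tfrac12\ln\det(\Theta+\Pi)\ge J-\tfrac12\operatorname{tr}(\Theta^{-1}\Pi)\ge J-C\delta .$$
By (12), $\Delta(S)\le\Lambda+C\delta$.

### Lower bound on $\Delta$

Let $\tilde R=U+\Theta^{1/2}Z'\sim N(0,A)$, with $Z'$ an independent standard Gaussian. Write
$$E[\tilde R_i\mid\tilde R_{<i}]=E[U_i\mid\tilde R_{<i}]=w_i^{\mathsf T}\tilde R,$$
where $w_{ij}=0$ for $j\ge i$. Let $q_i=w_i^{\mathsf T}Aw_i$, and let $W$ be the matrix with rows $w_i^{\mathsf T}$. Then $q_i\le\kappa p_i$, and
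$$(I-W)A(I-W)^{\mathsf T}=\operatorname{diag}(1-q_i),\qquad\Lambda=-\tfrac12\sum_i\ln(1-q_i).\tag{14}$$
We also have
$$\|W\|\le C,\qquad|w_i|^2\le Cp_i,\qquad|w_{ij}|\le Cp_i.\tag{15}$$
The first two bounds follow from $A\succeq(1-\kappa)I$. For the third, the error $e=U_i-w_i^{\mathsf T}\tilde R$ has variance at most $\kappa p_i$ and is orthogonal to $\tilde R_j$ for $j<i$. Thus $|w_{ij}|\Theta_{jj}=|E[eU_j]|\le\kappa\sqrt{p_ip_j}\le\kappa p_i$.

Let $\chi(y)=y^2/2-\ln\cosh y$. Use $y=w_i^{\mathsf T}R$ in the variational formula for $\psi$ in (1). This gives
$$\Delta(S)\ge\tfrac12\big(n-E|(I-W)R|^2\big)+\sum_iE\chi(w_i^{\mathsf T}R).\tag{16}$$
Since $\operatorname{Cov}R\preceq A+\Pi$, relations (11), (14) and (15) show that the first term is at least $\frac12\sum_iq_i-C\delta$.

The function $\chi$ is convex, with $|\chi'(y)|\le|y|^3/3$ and $\chi(y)\ge y^4/12-Cy^6$. Setting $Y_i=w_i^{\mathsf T}(U+\xi)$ and using the tangent at $Y_i$, we get
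$$\chi(w_i^{\mathsf T}R)\ge\tfrac1{12}Y_i^4-CY_i^6-(w_i^{\mathsf T}\nu)^2.\tag{17}$$
The last terms have total expectation at most $\|W\|^2\operatorname{tr}\Pi\le C\delta$.

Fix $i$ and write $Y_i=\ell+\zeta$, where $\ell=w_i^{\mathsf T}U$ and $\zeta=w_i^{\mathsf T}\xi$. The variable $\ell$ is Gaussian with variance $s\le q_i$. Given $S$, the variable $\zeta$ is a sum of independent, bounded, centred terms. Hoeffding's inequality and (15) give $EY_i^6\le Cp_i^3$. Moreover,
$$v:=E[\zeta^2\mid S]=\sum_jw_{ij}^2(1-T_j^2),$$
$$|E[\zeta^3\mid S]|\le2\sum_j|w_{ij}|^3|T_j|,\qquad E[\zeta^4\mid S]\ge3v^2-2\sum_jw_{ij}^4 .$$
Since $|T_j|\le\min(1,|S_j|)$, we have $\|T_j\|_4\le C\sqrt{p_j}\le C\sqrt{p_i}$ for $j<i$. By (15),
$$\big\|v-|w_i|^2\big\|_2\le Cp_i^2,\qquad|E\ell\zeta^3|\le Cp_i^3,\qquad\sum_jw_{ij}^4\le Cp_i^3 .$$
Consequently,
$$EY_i^4\ge3s^2+6s|w_i|^2+3|w_i|^4-Cp_i^3\ge3q_i^2-Cp_i^3,$$
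because $q_i=s+w_i^{\mathsf T}\Theta w_i\le s+|w_i|^2$.

Insert these bounds in (17) and (16). Using (14) and $q_i\le\kappa p_i\le\kappa<1$, we get
$$\Delta(S)\ge\sum_i\Big(\frac{q_i}2+\frac{q_i^2}4\Big)-C\delta\ge\Lambda-C'\delta .$$
This proves the inequality in (a). By (12), it also completes (c).

### Sharpness of (a)

Let all $S_i$ equal a single $N(0,\rho)$ variable. Then $\sum_iR_i$ is sufficient for $S$, so $I(S;R)\le\ln(n+1)$. Also $J=O(\ln n)$. By (12), $(\Delta-\Lambda)/n\to\gamma(p)$ as $n\to\infty$. By (13), this limit has exact order $p^3$.

### Proof of (b)

By (a), we may assume $0<\varepsilon^2:=\|\Sigma\|\le1$. The vector $X=S/\varepsilon$ satisfies $(\mathrm P_2)$. Split its covariance into diagonal and off-diagonal parts, $M_0+M_1$, each of norm at most 1. Then $\|\Omega-I\|\le\varepsilon^2$ and, in operator norm,
$$\Omega-I=\varepsilon^2M_1-\tfrac12\varepsilon^4(M_0M_1+M_1M_0)+O(\varepsilon^6).$$
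Expanding the logarithm, and using $\operatorname{tr}(\Omega-I)=0$, gives
$$\Lambda=\frac{\kappa^2}4\varepsilon^4\operatorname{tr}M_1^2-\varepsilon^6\Big(\frac{\kappa^2}2\operatorname{tr}M_0M_1^2+\frac{\kappa^3}6\operatorname{tr}M_1^3\Big)+O(n\varepsilon^8).$$
For a centred Gaussian vector, odd moments vanish and $\operatorname{Cov}(X_i^3,X_j)=3\sigma_{ii}\sigma_{ij}$. So $c_1=0$, and the displayed coefficients are exactly $c_2$ and $c_3$. Theorem 2 with $K=3$ proves (b). ∎

## 6. Proof of Corollary 4

Given $x$, the signal $S_x=\sqrt2\,(\operatorname{Re}h_tx_t,\operatorname{Im}h_tx_t)_{t\le N}$ is centred Gaussian. Its variances are at most $\rho$, and its covariance has norm at most $\rho\|F\|$. Let $\Lambda_x$ be the corresponding value of $\Lambda$. By Theorem 3, uniformly in $x$,
$$|\Delta(S_x)-\Lambda_x|\le CN\min\{p^3,\rho^4\|F\|^4\}.$$

Put $z_t=x_t/\sqrt{1+|x_t|^2}$. The real form of a Hermitian matrix has the square of its determinant, so
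$$\Lambda_x=-\ln\det\big(I+\kappa\operatorname{diag}(z)(F-I)\operatorname{diag}(z)^*\big).$$
This is the relative entropy between the joint law of the variables
$$\sqrt\kappa\,z_th_t+\sqrt{1-\kappa|z_t|^2}\,\eta_t$$
and the product of their marginals. Each of these variables is obtained, in law, from its version with $z_t=\sqrt p$ by multiplying by $z_t/\sqrt p$ and adding independent noise. Data processing gives
$$\Lambda_x\le-\ln\det\big(I+\kappa p(F-I)\big),$$
with equality when $|x_t|^2=\rho$ for all $t$.

For every input, $I(x;R)\le2N\ln2-H(R\mid x)=E\Delta(S_x)$. This proves the upper bound on $\mathcal C_N$.

For the lower bound, use QPSK symmetrization as in [16]: take the $x_t$ independent and uniform on $\sqrt\rho\,\{\pm1,\pm\mathrm i\}$. Given $h$, the $y_t$ are independent and invariant in law under multiplication by $\mathrm i$. So $R$ is uniform and $I(x;R)=E\Delta(S_x)$. Every value of this input attains the maximal $\Lambda_x$, which proves the lower bound. ∎
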